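\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Book}{\mathsf{B}}
\newcommand{\NF}{\mathsf{N}}
\newcommand{\Tree}{\mathsf{T}}
\newcommand{\degen}{\rightsquigarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
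\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\PGL}{PGL}

\title[Components of the stack of reduced projective schemes]{Connected Components of the Moduli Stack of All Reduced Projective Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D06, secondary: 14C05, 14H10}

\begin{document}

\begin{abstract}
By degenerating section rings to monomial algebras indexed by trees, we determine the connected components of the moduli stack of all reduced projective schemes, in every dimension and characteristic. We also prove that all projective varieties with a given Hilbert polynomial share a reduced isotrivial degeneration, and that over any field, finitely many nonempty closed substacks of the stack of reduced $n$-pointed curves of genus $g$ always meet.
\end{abstract}

\maketitle

\section{Introduction}

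Let $\UU_{g,n}$ be the stack of reduced connected proper curves of arithmetic genus $g$ with $n$ markings, which are allowed to collide and to be singular \cite[Appendix B]{smyth}. Non-smoothable singularities make this stack reducible in general. Nevertheless, Bozlee proved that its fibers over $\Spec \ZZ$ are geometrically connected \cite{bozlee}, and later that in characteristic zero it is \emph{closely connected}: each irreducible component meets the component of smoothable curves \cite{close}. For $n=0$, the first theorem says that the genus is the only deformation invariant of a reduced connected curve. Here we find all the deformation invariants in every dimension, and we prove a stronger form of close connectedness in every characteristic.

Over an algebraically closed field $k$, a \emph{family} will mean a flat projective morphism with reduced fibers over a smooth connected curve. We write $X \sim X'$ if two reduced projective schemes are joined by a chain of families. By the \emph{connected components of the moduli stack of all reduced projective schemes} we mean the classes of this relation. (The stack is not algebraic. Allowing arbitrary connected bases of finite type gives the same classes.) The connected components of a reduced scheme deform separately, so we consider only connected schemes of positive dimension.

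To such a scheme $X$ we attach a rooted tree $\Tree(X)$. A vertex of level $c \geq 0$ is a class of irreducible components of dimension greater than $c$, under the equivalence relation generated by the condition $\dim (A \cap B) \geq c$. The parent of a vertex of level $c+1$ is the class of level $c$ containing it. A vertex of level $c$ is \emph{marked} if it contains a component of dimension exactly $c+1$. For instance, two planes meeting in a point give an unmarked root with two marked children.

\begin{theorem} \label{thm:components}
Let $X$ and $X'$ be reduced connected projective $k$-schemes of positive dimension. Then $X \sim X'$ if and only if $\Tree(X) \cong \Tree(X')$ as marked rooted trees and $\chi(\OO_X) = \chi(\OO_{X'})$.

A finite marked rooted tree occurs if and only if its childless vertices are marked. It then occurs with every value of $\chi$, except that the tree with one vertex occurs exactly with $\chi \leq 1$.
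\end{theorem}

The tree with one vertex is the case of curves. Call $X$ \emph{connected in codimension one} if $\Tree(X)$ is a path starting at the root in which only the last vertex is marked. This means that $X$ is equidimensional and its components are linked by intersections of codimension one. Irreducible schemes qualify, so \emph{two projective varieties are joined by flat families of reduced schemes if and only if they have the same dimension and arithmetic genus.} For schemes connected in codimension one we can also keep track of a polarization, and replace the chain of families by a common specialization.

\begin{theorem} \label{thm:universal}
Fix a polynomial $P$ of positive degree. Consider all pairs $(X,L)$ in which $X$ is a reduced projective $k$-scheme connected in codimension one and $L$ is a very ample line bundle with Hilbert polynomial $P$, and suppose that there is at least one.
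\begin{enumerate}[(i)]
\item All these pairs lie in one connected component of the algebraic stack of reduced projective schemes with an ample line bundle.
\item There are an integer $a \geq 1$ and a reduced scheme $Y_P \subseteq \PP^{P(a)-1}$ such that, for every pair $(X,L)$, the system $|L^a|$ embeds $X$ in $\PP^{P(a)-1}$, and the closure of the $\PGL_{P(a)}$-orbit of $X$ in the Hilbert scheme contains $Y_P$.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:components}, a reduced scheme that is not connected in codimension one cannot lie in this component or specialize to $Y_P$. For curves the common specialization is explicit. Let $C_{g,N}$ be the transverse union at a point $o$ of $N-g$ lines and $g$ cuspidal cubics, each cubic having its cusp at $o$.

\begin{theorem} \label{thm:curves}
Let $K$ be any field. Every nonempty closed subset of $\UU_{g,n} \times \Spec K$ contains $(C_{g,N}, o, \ldots, o)$ for all large $N$. Hence any finitely many nonempty closed subsets have a common point. In particular, any finitely many irreducible components meet at a smoothable curve.
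\end{theorem}

Theorem \ref{thm:curves} implies the main theorems of both \cite{bozlee} and \cite{close}. The curve $C_{g,N}$ is one of the special curves of Polishchuk, and the degeneration to it is implicit in \cite{polishchuk}, under mild restrictions on the characteristic. The main work of this paper is in higher dimension.

In outline, we cut $X$ by general hyperplanes and degenerate it to a scheme whose normalization is a disjoint union of projective spaces. We then vary its structure sheaf among subalgebras of the normalization, as Ishii \cite{ishii} and Bozlee do for curves. The tree of hyperplane sections and its constancy in families are due to Alexeev and Knutson \cite[Section 7]{AK}; our $\Tree(X)$ is their forest with the labels and leaves removed. Our first degeneration is a variant of the semi-toric degeneration that Chiriv\`i, Fang and Littelmann \cite{CFL} construct for varieties smooth in codimension one. We also use Hartshorne's theorem that the Hilbert schemes of projective space are connected \cite{hartshorne}. Our families have reducible fibers, and we do not decide whether these can be avoided when $X$ and $X'$ are varieties. Nor do we decide whether Theorem \ref{thm:universal}(i) holds when $L$ is merely ample.

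\section{Background: degenerations to tree algebras}

From now on, $k$ is an algebraically closed field of any characteristic. The goal of this section is to degenerate the section ring of a reduced projective scheme to a monomial subalgebra of the Stanley--Reisner ring of a tree. We first say what we mean by a degeneration.

\begin{definition}
An \emph{algebra} is a finitely generated reduced graded $k$-algebra $R = \bigoplus_{m \geq 0} R_m$ with $R_0 = k$. Filtrations are always decreasing and multiplicative, consist of graded subspaces, are finite in each degree, and give $1$ order zero. We write $R \degen R'$ if there is a finite sequence of algebras from $R$ to $R'$, each isomorphic to the associated graded ring of a $\ZZ$-filtration of the previous one.
\end{definition}

We write $R(X,L) = \bigoplus_{m \geq 0} H^0(X,L^m)$. For a graded module $M$, we write $M^{(a)}$ for the module with $M_{am}$ in degree $m$, and $P_M$ for the Hilbert polynomial. The following facts are standard.

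\begin{lemma} \label{lem:rees}
\begin{enumerate}[(i)]
\item If a graded ring $R$ has a filtration indexed by $\ZZ^r$, ordered lexicographically, and $\gr R$ is an algebra, then $R$ is an algebra and $R \degen \gr R$.
\item If $R \degen R'$, then $R^{(a)} \degen R'^{(a)}$ for all $a \geq 1$, and $\Proj R$ specializes to $\Proj R'$ through a chain of families over $\AA^1$ that are trivial away from $0$.
\item If moreover $R'_m$ has no base points for $m \gg 0$, then $\OO(1)$ is an ample line bundle on these families. If $R'$ is generated in degree one, then so is $R$, and $\Proj R'$ lies in the closure of the orbit of $\Proj R$ in the Hilbert scheme of $\PP^{\dim R_1 - 1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reducedness passes from $\gr R$ to $R$, and lifts of generators of $\gr R$ generate $R$. Filtering by one coordinate at a time gives (i). For a $\ZZ$-filtration $\mathcal{F}$, the same lifts, multiplied by suitable powers of $t$, generate the Rees algebra $\bigoplus_i t^{-i} \mathcal{F}^i R$ over $k[t]$. Its $\Proj$ is the family in (ii). The base locus of each graded piece is closed, $\GG_m$-invariant and proper over $\AA^1$, so it is empty if it misses the fiber over $0$. If $\gr R$ is generated in degree one, so is the Rees algebra, and the family is embedded. Working backwards along the chain gives (iii).
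\end{proof}

Let $X$ be reduced, connected and projective of dimension $d \geq 1$, and let $L$ be very ample.

\begin{definition}
Given $z_0, \ldots, z_d \in H^0(X,L)$, put $X_c = V(z_0, \ldots, z_{c-1})$, so that $X_0 = X$. The sequence is \emph{general} if each $z_c$ is a general member of a linear subsystem that embeds $X_c$. Its \emph{tree} $T$ has as vertices of level $c$ the set $T_c$ of connected components of $X_c$, with parents given by inclusion.
\end{definition}

For a general sequence, Bertini's theorems \cite[Th\'eor\`eme I.6.3]{jouanolou} give the following. Each $X_c$ is reduced, $z_c$ is a nonzerodivisor on it, and $X_{d+1}$ is empty. For irreducible components $A$ and $B$ of $X$, the scheme $X_c$ meets $A$ and $A \cap B$ in the expected dimensions. The scheme $A \cap X_c$ is reduced, and it is irreducible if $\dim A > c$.

Thus the leaves (childless vertices) of $T$ of level $c$ are the points of $X_c$ on the $c$-dimensional components of $X$. The other vertices form the tree $\Tree(X)$, and the marked vertices are the parents of leaves.

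\begin{lemma} \label{lem:invariance} (Compare \cite[Proposition 7.4]{AK}.)
If $X \sim X'$, then $X'$ is connected and $\Tree(X) \cong \Tree(X')$.
\end{lemma}

\begin{proof}
We may assume that $X$ and $X'$ are fibers of one family $\mathcal{X} \subseteq \PP^r \times B$. Choose linear forms that are general for both fibers, and let $\mathcal{X}_c \subseteq \mathcal{X}$ be cut out by the first $c$ of them. After shrinking $B$ around the two points, each $\mathcal{X}_c \to B$ is flat with geometrically reduced fibers. Its Stein factorization $\Pi_c \to B$ is then finite \'etale \cite[7.8.10]{EGA}. The maps $\Pi_{c+1} \to \Pi_c$ define a locally constant sheaf of forests on the connected curve $B$. Hence the two fibers have the same tree $T$, and $T$ determines $\Tree$.
\end{proof}

We next introduce the targets of our degenerations. Let $T$ be any finite rooted tree, and write $v \leq w$ if $v$ lies on the path from the root to $w$. Put
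\[
  k[T] = k[z_v : v \in T] / (z_v z_w : v, w \text{ incomparable}).
\]
Say that a nonzero exponent $u = (u_0, u_1, \ldots)$ has \emph{level} $c$ if $u_c$ is its last nonzero entry. For such $u$ and a vertex $v \in T_c$ with path $v_0 < \cdots < v_c = v$, write $z^u 1_v$ for $\prod_b z_{v_b}^{u_b}$. Then
\[
  k[T] = k \oplus \bigoplus_c \ \bigoplus_{u \text{ of level } c} z^u \, k^{T_c}.
\]
To multiply, one adds the exponents and multiplies the functions after pulling them back to the higher level.

Put $S_c = k[z_0, \ldots, z_c]$. When $c$ is understood and $0 \leq e < c$, we write $\pp_e$ for the ideal $(z_{e+1}, \ldots, z_c)$, so that $S_c/\pp_e = S_e$.

\begin{definition}
A \emph{page} of level $c$ is a monomial ideal $I \subseteq (z_c)$ of $S_c$ that contains a power of $z_c$. It is \emph{layered} if there is a chain of monomial ideals $I = I^{(0)} \subset \cdots \subset I^{(r)} = (z_c)$ with
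\[
  I^{(i)}/I^{(i-1)} \cong S_{e_i}(-j_i), \qquad 0 \leq e_1 \leq \cdots \leq e_r < c, \qquad j_i \geq 1.
\]
Given a page $I_v$ of level $c$ for every $c$ and every $v \in T_c$, the associated \emph{tree algebra} is the subring $k \oplus \bigoplus_v I_v 1_v$ of $k[T]$.
\end{definition}

A tree algebra contains all high powers of each $z_v$. Hence $k[T]$ is finite over it, it is an algebra without base points in large degrees, and its $\Proj$ is homeomorphic to $\Proj k[T]$.

Order each $T_c$ so that the parent maps are weakly increasing. For a subspace $V \subseteq k^{T_c}$, let $\ini(V) \subseteq T_c$ be the set of first nonzero positions of its nonzero elements. This set has $\dim V$ elements. For curves, the next lemma is one of the torus limits studied in \cite{close}.

\begin{lemma} \label{lem:torus}
A subring of $k[T]$ of the form $k \oplus \bigoplus_u z^u V_u$ has a $\ZZ$-filtration whose associated graded ring is the subring spanned by $1$ and the $z^u 1_v$ with $v \in \ini(V_u)$.
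\end{lemma}

\begin{proof}
Grade $k[T]$ by giving $z_v$ weight $i-1$ if $v$ is the $i$th vertex of its level. For fixed $u$, the weight of $z^u 1_v$ is strictly increasing in $v$. Filter the subring by lowest weight.
\end{proof}

\begin{proposition} \label{prop:tree}
Let $T$ be the tree of a general sequence on $(X,L)$. Then $R(X,L)$ degenerates to a tree algebra on $T$ with layered pages.
\end{proposition}

\begin{proof}
Let $u \in \NN^{d+1}$ have level $c$, and let $s$ be a section of degree $\sum u_i$. Try to divide $s$ by $z_0^{u_0}$, restrict to $X_1$, divide by $z_1^{u_1}$, and so on, ending with division by $z_c^{u_c}$ on $X_c$. The sections for which all the divisions are possible form a subspace. On it we obtain a linear map $\lambda_u$ to $H^0(X_c, \OO) = k^{T_c}$, whose image we call $V_u$.

Given $s \neq 0$ of positive degree, divide at each stage by the highest possible power of $z_c$ not exceeding the remaining degree. If some degree remains, the quotient is not divisible by $z_c$, so its restriction to $X_{c+1}$ is nonzero. Since $X_{d+1}$ is empty, this produces an exponent $\nu(s)$ with $\lambda_{\nu(s)}(s) \neq 0$. Order exponents lexicographically. By looking at the first entry where $u$ and $\nu(s)$ differ, we see that $\lambda_u(s)$ is zero for $u < \nu(s)$ and undefined for $u > \nu(s)$. Also, $\lambda_{u+u'}(ss') = \lambda_u(s) \lambda_{u'}(s')$ whenever the right side is defined. Therefore $\nu$ defines a $\ZZ^{d+1}$-filtration with
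\[
  \gr R(X,L) = k \oplus \bigoplus_u z^u V_u \subseteq k[T].
\]
For $v \in T_c$, let $I_v$ be the span of the monomials $z^u$ of level $c$ with $v \in \ini(V_u)$. By Lemmas \ref{lem:torus} and \ref{lem:rees}(i), it suffices to show that $I_v$ is a layered page.

For $b \leq c$, define $V_u^b$ like $V_u$, but starting from sections on $X_b$ and using $(u_b, \ldots, u_c)$. Define $I_v^b$ accordingly. Then $V_u = V_u^0 \subseteq \cdots \subseteq V_u^c = k^{T_c}$. Multiplying sections by $z_i$ shows that $V_u^b$ grows weakly with $u_i$ for each $i \leq c$. So
\[
  I_v = I_v^0 \subseteq \cdots \subseteq I_v^c = (z_c)
\]
is a chain of ideals of $S_c$.

Let $b < c$ and $n = u_{b+1} + \cdots + u_c$. The space $V_u^{b+1}$ is computed from all sections of $L^n$ on $X_{b+1}$, and $V_u^b$ from those that extend to $X_b$. Both spaces depend only on $(u_{b+1}, \ldots, u_c)$, and they agree for $n \gg 0$ by Serre vanishing. Thus $I_v^b$ and $I_v^{b+1}$ are extended from monomial ideals of $k[z_{b+1}, \ldots, z_c]$ that agree in large degrees. A composition series by monomial ideals refines $I_v^b \subseteq I_v^{b+1}$ to a chain with quotients $S_b(-j)$. Each quotient is killed by $z_c$, so $I_v$ contains a power of $z_c$, and it is layered.
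\end{proof}

We will reuse the notation of this proof. We write $\lt(s) = z^{\nu(s)} \lambda_{\nu(s)}(s)$, so that $\lt(ss') = \lt(s) \lt(s')$ whenever the right side is nonzero.

The simplest trees consist of a path with $N$ leaves attached to its end.

\begin{definition}
Let $c \geq 1$ and put $y = z_c$. The \emph{book} with pages $I_1, \ldots, I_N$ of level $c$ is
\[
  \Book(I_1, \ldots, I_N) = S_{c-1} \oplus I_1 \oplus \cdots \oplus I_N \subseteq S_c^N,
\]
where $S_{c-1}$ is embedded diagonally. We also use this name for its $\Proj$, which contains the \emph{spine} $\Proj S_{c-1}$. A book is \emph{based} if one of its pages is $(y)$.
\end{definition}

Books of level one have the partition singularities used in \cite{bozlee}. If $X$ is connected in codimension one, Proposition \ref{prop:tree} yields a based book of level $d$ with $\deg X$ pages. Indeed, $T_c$ is a single vertex for $c < d$, and every $V_u$ contains the constant function $\lambda_u(z^u) = 1$.

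\begin{corollary} \label{cor:curves}
Let $X$ be a reduced connected projective curve of genus $g$. For every large $N$ there is a very ample $L$ such that $R(X,L)$ degenerates to the book with $N-g$ pages $(y)$ and $g$ pages $(y^2)$, which is $C_{g,N}$.
\end{corollary}

\begin{proof}
Fix an ample $L_0$ and a smooth point $p$. The bundles $L = L_0^b(ip)$ with $b \gg 0$ and $0 \leq i < \deg L_0$ are very ample, have $H^1(L) = 0$, and attain every large degree $N$. For $j \geq 1$ we have $H^1(L^j) = 0$, so the image $V_{(u_0, j)}$ of $H^0(X, L^j)$ in $k^N$ has codimension $h^1(L^{j-1})$. This is $g$ for $j = 1$ and zero for $j \geq 2$.
\end{proof}

\section{Connectedness}

We first deform a single book while holding its spine fixed. Fix $c \geq 1$, and write $S = S_c$, $y = z_c$ and $H = \Proj S_{c-1}$.

\begin{definition}
Let $W$ and $W'$ be reduced projective schemes, each with a closed embedding of $H$. We write $W \sim_H W'$ if they are joined by a chain of families $\mathcal{W} \to B$ equipped with closed $B$-embeddings $H \times B \to \mathcal{W}$. In a book, $H$ is embedded as the spine.
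\end{definition}

Since $\PGL_c$ is connected, composing the embedding with an automorphism of $H$ does not change the class. The point of the definition is that such deformations can be carried out inside a larger scheme.

\begin{lemma} \label{lem:glue}
Let $H \to Y$ be a finite morphism to a reduced projective scheme. If $W \sim_H W'$, then $Y \sqcup_H W \sim Y \sqcup_H W'$. If $H \to Y$ is a closed embedding, the same holds with $\sim_H$.
\end{lemma}

\begin{proof}
The pushout $\mathcal{Z} = (Y \times B) \sqcup_{H \times B} \mathcal{W}$ exists by \cite[Th\'eor\`eme 5.4]{ferrand}, and its structure sheaf is the fiber product $\OO_{Y \times B} \times_{\OO_{H \times B}} \OO_{\mathcal{W}}$. This is the kernel of a surjection of $B$-flat sheaves. So it is flat, its formation commutes with base change, and its fibers are reduced. The map $(Y \times B) \sqcup \mathcal{W} \to \mathcal{Z}$ is finite and surjective, so $\mathcal{Z}$ is proper over $B$. After shrinking $B$ around any two given points, suitable powers of ample bundles on $Y$ and $\mathcal{W}$ become isomorphic on $H \times B$. They glue to a line bundle on $\mathcal{Z}$, which is ample because its pullback to the finite cover is.
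\end{proof}

\begin{lemma} \label{lem:relative}
Let $W \supseteq H$ be reduced, projective, $c$-dimensional and connected in codimension one. Let $L$ be very ample with $L|_H = \OO(1)$. Then $W \sim_H W'$ for a based book $W'$ with the same Hilbert polynomial as $(W,L)$.
\end{lemma}

\begin{proof}
In Proposition \ref{prop:tree}, the general sections $z_0, \ldots, z_{c-1}$ restrict to coordinates on $H$, giving a surjection $R(W,L) \to S_{c-1}$. The divisions defining $\lambda_u$ commute with restriction to $H$. So this map is filtered if we filter $S_{c-1}$ by least exponent. On associated graded rings it is the projection to the spine, which also respects the weights of Lemma \ref{lem:torus}. Hence at each step the Rees algebra surjects onto that of $S_{c-1}$. The latter is a polynomial ring over $k[t]$, with $\Proj$ equal to $H \times \AA^1$.
\end{proof}

Our other source of families is the following version of the lines in Ishii's territories \cite{ishii}.

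\begin{lemma} \label{lem:pencil}
Let $R' \subseteq R''$ be algebras with $R''/R' \cong M \oplus M$ as graded $R'$-modules. Suppose that $R'' = R' + D$ for a graded subspace $D$ with $D \cdot D \subseteq R'$. Then the preimages of $M \oplus 0$ and $0 \oplus M$ are fibers of a flat family of algebras over $\PP^1$, all lying between $R'$ and $R''$.
\end{lemma}

\begin{proof}
The ring $R''$ is finite over $R'$. Any $R'$-module between the two has the form $R' + D'$ with $D' \subseteq D$, so it is a subring. Take the preimages of $M \otimes \ell$ for the lines $\ell \subseteq k^2$. In each degree they form a vector bundle on $\PP^1$.
\end{proof}

Call $\sum_i P_{I_i}$ the \emph{polynomial} of the book $\Book(I_1, \ldots, I_N)$. It is the Hilbert polynomial of the book minus that of the spine. Put $\pi_j(m) = \binom{m-j+c}{c}$, the Hilbert polynomial of $(y^j)$.

\begin{proposition} \label{prop:books}
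\begin{enumerate}[(i)]
\item Two based books with the same polynomial are equivalent under $\sim_H$, through families on which $\OO(1)$ is an ample line bundle.
\item If $I, I' \subseteq (y^j)$ are pages, with $j \geq 1$, then $P_I + P_{I'} = \pi_j + P_{I''}$ for some page $I'' \subseteq (y^j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For nonzero homogeneous ideals $J_2, \ldots, J_N$ of $S$, consider the algebra
\[
  A(J_2, \ldots, J_N) = \{ (s, s + yh_2, \ldots, s + yh_N) : s \in S, \ h_i \in J_i \} \subseteq S^N.
\]
Its $\Proj$ is finite over $\PP^c$, contains $H$ in the first sheet, and depends only on the ideal sheaves of the $J_i$. It varies in a family when the subschemes $V(J_i)$ vary flatly. By \cite{hartshorne}, its class under $\sim_H$ therefore depends only on the Hilbert polynomials of the $J_i$. When the $yJ_i$ are pages, Lemma \ref{lem:torus} degenerates it to $\Book((y), yJ_2, \ldots, yJ_N)$, keeping $H$ fixed.

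We claim that any two of the ideals, $J$ and $J'$, can be replaced by a nonzero ideal $J''$ and the unit ideal without changing the class. Given this, we reduce to $J_3 = \cdots = J_N = S$. Then $N$ and $P_{J_2}$ are determined by the polynomial of the book, which proves (i). For (ii), write $I = y^j J$ and $I' = y^j J'$, and let $I''$ be $y^j$ times the lexicographic ideal with the Hilbert polynomial of $J''$. Here and below, lexicographic ideals are saturated and have $y$ as the largest variable.

To prove the claim, let $a$ and $a'$ be the degrees of the divisorial parts of $V(J)$ and $V(J')$, and say $a \geq a'$. Take $J'$ to be lexicographic. It is contained in $(y^{a'})$ and contains a monomial not divisible by $y^{a'+1}$. Hence it contains all multiples of $y^{a'+1}$ of large degree, and so $y^{a'+1}$ itself. Unless $V(J')$ is empty, we therefore have
\begin{equation} \label{eq:sandwich}
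  (y^{b+1}) \subseteq J' \subseteq (y^b) \quad \text{for some } 0 \leq b \leq a,
\end{equation}
with the sheaf of $(y^b)/J'$ nonzero at some point $p$.

Without changing its Hilbert polynomial, we may take $J = y^a J_0$ with $p \notin V(J_0)$. Choose a linear form $\ell$ with $\ell(p) \neq 0$, and define
\[
  \varphi : J \to (y^b)/J', \qquad y^a h \mapsto \ell^{a-b} y^b h.
\]
This map is nonzero at $p$. Write $J_-$ for its kernel and $J'_+/J'$ for its image. The isomorphic modules $J/J_-$ and $J'_+/J'$ are killed by $y$. So Lemma \ref{lem:pencil} applies to
\[
  R' = A(J_-, J', \ldots), \qquad R'' = A(J, J'_+, \ldots), \qquad D = yJ \oplus yJ'_+,
\]
and lets us replace $(J, J')$ by $(J_-, J'_+)$. The ideal $J_-$ is nonzero, $a$ has not decreased, and the sheaf of $J'$ has grown strictly. Condition \eqref{eq:sandwich} persists; if the sheaf of $J'$ has become $(y^b)$ with $b > 0$, we take $J' = (y^b)$ and lower $b$ by one. By the ascending chain condition, repeating this step makes $V(J')$ empty.
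\end{proof}

Theorem \ref{thm:universal}(i) follows from Propositions \ref{prop:tree} and \ref{prop:books}(i), together with Lemma \ref{lem:rees}(iii).

To go further we must change the polarization. Let $\Lambda$ be the group of integer-valued polynomials of degree at most $c$. Any $c+1$ consecutive $\pi_j$ form a basis of $\Lambda$. Let $\cB \subseteq \Lambda$ be the monoid generated by the Hilbert polynomials of pages, and put $\omega = \pi_1 + \pi_2$.

\begin{proposition} \label{prop:large}
Let $c \geq 2$. There is an integer $n_c \geq 1$ such that any two based books whose polynomials lie in $n_c \omega + \cB$ and have the same constant term are equivalent under $\sim_H$.
\end{proposition}

\begin{proof}
For $q, q' \in \pi_1 + \cB$, write $q \approx q'$ if based books with these polynomials are equivalent under $\sim_H$. This is well defined by Proposition \ref{prop:books}. By Lemma \ref{lem:glue}, it is preserved when an element of $\cB$ is added to both sides.

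For $j \geq 2$, the page $y^{j-1} \pp_{c-2}$ has Hilbert polynomial $2\pi_j - \pi_{j+1}$. By induction, $2^{j-2} \pi_2 - \pi_j \in \cB$. It follows that for every $q \in \Lambda$ we have $n\omega + q \in \pi_1 + \cB$ for $n \gg 0$. Let
\[
  G = \{ q \in \Lambda : n\omega \approx n\omega + q \text{ for } n \gg 0 \}.
\]
By adding elements of the form $n\omega \pm q$ to both sides of a relation, we see that $G$ is a subgroup, and that $q \approx q'$ implies $q' - q \in G$.

We show that $G$ contains every $q \in \Lambda$ with $q(0) = 0$. Let $Z \subseteq \PP^c$ be a union of $j$ distinct hyperplanes, one of them $H$. The cone over $Z$ in $\PP^{c+1}$ has Hilbert polynomial $\kappa = \pi_0 + \cdots + \pi_{j-1}$. Let $W \subseteq \PP^{c+1} \times \PP^c$ be the blowup of the cone at its vertex. This is the $\PP^1$-bundle $\PP(\OO \oplus \OO(1))$ over $Z$, so it is reduced and connected in codimension one. Its exceptional divisor contains a copy of $H$. For $t \geq 2$, the bundle $\OO(t-1, 1)$ is very ample on $W$, restricts to $\OO(1)$ on $H$, and has Hilbert polynomial
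\[
  \sum_{i=0}^{(t-1)m} \chi(\OO_Z(m+i)) = \kappa(tm) - \kappa(m-1).
\]
By Lemma \ref{lem:relative}, the class of the polynomial $m \mapsto \kappa(tm)$ in $\Lambda/G$ is the same for all $t \geq 2$. Its $(c+1)$st finite difference with respect to $t$ vanishes, so the class is also the same for $t = 1$ and $t = 0$. Thus $\kappa - \kappa(0) \in G$. As $j$ runs from $1$ to $c+1$, the polynomials $\kappa$ form a basis of $\Lambda$, and the assertion follows.

Since $c \geq 2$, we have $\omega(0) = 0$. So we can choose $n_c$ with $n_c \omega \approx (n_c + 1)\omega$. If $q, q' \in n_c \omega + \cB$ and $q(0) = q'(0)$, then for $n \gg 0$,
\[
  q \approx q + n\omega \approx q + (n\omega + q' - q) = q' + n\omega \approx q'. \qedhere
\]
\end{proof}

Call a based book of level $c \geq 2$ \emph{large} if its polynomial lies in $n_c \omega + \cB$.

Now consider a tree algebra and a marked vertex $w$ of level $c-1$. The pages at the leaves that are children of $w$ form a book of level $c$, which we call the \emph{book at $w$}. Deleting these leaves gives a smaller tree algebra, and the original one is the fiber product over $S_{c-1}$ of the smaller one and the book. By Lemma \ref{lem:glue}, we may replace the book at $w$ by any book equivalent to it under $\sim_H$.

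\begin{lemma} \label{lem:many_pages}
Let $L_0$ be ample on $X$ and let $L = L_0^a$ with $a \gg 0$. In the tree algebra of Proposition \ref{prop:tree}, the book at every marked vertex of positive level is large.
\end{lemma}

\begin{proof}
Let the vertex have level $c - 1 \geq 1$, and let $A$ be a $c$-dimensional component of $X$ in its class. Consider the integral curve $C = A \cap X_{c-1}$ and the set of leaves $\Sigma = A \cap X_c$, which has $N = a^c (L_0^c \cdot A)$ elements.

For $a \gg 0$, some section $s$ of $L$ vanishes on all the other components of $X$ but not on all of $\Sigma$. If $z^u = y$, then $\lambda_u(s)$ is a nonzero function supported on $\Sigma$. So $I_v = (y)$ for some $v \in \Sigma$, and the book is based.

Suppose that $v \in \Sigma$ and $I_v \not\subseteq (y^2)$. Then $v$ is the first nonzero position of a function in some $V_u$ with $u_c = 1$. This function is the restriction of $s/y$ for some $s \in H^0(X_{c-1}, L)$. For distinct $v$, these functions have linearly independent restrictions to $\Sigma$. So the number of such $v$ is at most
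\[
  h^0(C, L) \leq \max \{ N + \chi(\OO_C), \ N/2 + 1 \},
\]
by Riemann--Roch and Clifford's inequality for integral curves \cite[Appendix]{EKS}. Moreover,
\begin{equation} \label{eq:genus}
  \chi(\OO_C) = \sum_i (-1)^i \binom{c-1}{i} \chi(A, L_0^{-ia}) = -\frac{c-1}{2} N + O(a^{c-1}).
\end{equation}
Hence for $a \gg 0$, more than $2n_c$ pages lie in $(y^2)$. Apply Proposition \ref{prop:books}(ii) to these pages, $n_c$ times with $j = 2$ and then $n_c$ times with $j = 1$. This shows that the polynomial lies in $n_c \omega + \cB$.
\end{proof}

The last ingredient moves a layer from one vertex to another.

\begin{lemma} \label{lem:exchange}
Let $v \neq w$ be vertices of levels greater than $e$ that have a common ancestor $p$ of level $e$. Let $I_v^- \subset I_v^+$ and $I_w^- \subset I_w^+$ be pages with both quotients isomorphic to $S_e(-j)$. Fix pages at all other vertices. Then the tree algebras with pages $(I_v^-, I_w^+)$ and $(I_v^+, I_w^-)$ define equivalent schemes.
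\end{lemma}

\begin{proof}
Let $R'$ use both smaller pages and $R''$ both larger ones, and put $D = I_v^+ 1_v + I_w^+ 1_w$. Consider a monomial $z^u 1_x$ of $R''$. If $x \leq p$, it acts on both summands of $R''/R'$ as $z^u \in S_e$. Otherwise it multiplies $D$ into $R'$. Indeed, its product with a monomial of $I_v^+ 1_v$ is zero if $x$ and $v$ are incomparable, lies in $\pp_e I_v^+ 1_v$ if $x \leq v$, and lies in $\pp_e z^u 1_x$ if $x > v$. The same holds for $w$. So Lemma \ref{lem:pencil} applies with $M = S_e(-j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:components}]
The conditions are necessary by Lemma \ref{lem:invariance} and the constancy of $\chi$ in flat families. For curves they are sufficient by Corollary \ref{cor:curves}, and $\chi = 1 - g$ takes exactly the values at most $1$.

Suppose that $\dim X \geq 2$, and fix a marked vertex $w_0$ of positive level. By Proposition \ref{prop:tree} and Lemma \ref{lem:many_pages}, we may assume that $X$ is given by a tree algebra with layered pages, and with large books at all marked vertices of positive level. We bring it to a form that depends only on $\Tree(X)$, $w_0$ and $\chi(\OO_X)$.

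In any level $c \geq 2$, the pages $y\pp_0$ and $y^2 \pp_1$ have Hilbert polynomials with constant terms $-1$ and $1$. So by Proposition \ref{prop:large} we may add any page to a large book, together with enough of these pages to restore the constant term. The book stays large however the added pages are changed afterwards.

First let $v$ be a vertex of level $b$ that is either not a leaf, or is a leaf of level one. Suppose that $I_v \neq (z_b)$, and let $I_v \subset I_v^+$ be the first step of its chain, with quotient $S_e(-j)$. Here $0 \leq e < b$. If $v$ is not a leaf, choose a marked vertex $w \geq v$. Otherwise $e = 0$, and we take $w = w_0$. Add a page $(y^j)$ to the book at $w$, and apply Lemma \ref{lem:exchange} to $I_v \subset I_v^+$ and $y^j \pp_e \subset (y^j)$. This replaces $I_v$ by $I_v^+$. After finitely many steps, $I_v = (z_b)$ for all such $v$.

Next, if the root is marked, its book now consists of some number $N$ of pages $(y)$. By Lemma \ref{lem:relative} applied to $(\PP^1, \OO(N))$, we may replace this book by a single page $(y)$.

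Finally, by adding pages $(y)$ and $y\pp_0$ and applying Lemma \ref{lem:exchange} with $e = 0$, we can raise the constant term of any large book by one and lower that of any other by one. So we may assume that all the large books have constant term zero, except the one at $w_0$. The page at the root contributes $1$ to $\chi$, and the pages $(z_b)$ with $b \geq 1$ contribute $0$. So the constant term at $w_0$ is $\chi(\OO_X) - 1$. By Proposition \ref{prop:large}, the class of the resulting scheme depends only on the stated data.

It remains to determine which invariants occur. A childless vertex of $\Tree(X)$ is marked by definition. Conversely, take a marked tree with this property and with more than one vertex. Attach leaves to its marked vertices, obtaining a tree $T$. The irreducible components of $\Proj k[T]$ correspond to the leaves and have dimension equal to their levels. Two of them meet in dimension equal to the level of their last common ancestor. So every tree algebra on $T$ has the given marked tree. Adding pages $y\pp_0$ or $y^2\pp_1$ at a marked vertex of positive level produces every value of $\chi$.
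\end{proof}

\section{Close connectedness}

In this section we use degenerations only. Fix $d \geq 1$, and write $S = S_d$ and $y = z_d$. We consider algebras $R$ such that $\Proj R$ has dimension $d$ and is connected in codimension one, and whose Hilbert function is a polynomial $P$ in large degrees. These conditions pass to Veronese subrings and, by Lemma \ref{lem:invariance}, to degenerations.

\begin{definition}
An \emph{envelope} of $R$ is an exact sequence $0 \to R \to F \to Q \to 0$ of finite graded $R$-modules, together with submodules $0 = Q_{-1} \subseteq Q_0 \subseteq \cdots \subseteq Q_{d-1} = Q$, such that:
\begin{enumerate}[(i)]
\item $F$ is Cohen--Macaulay of dimension $d+1$, and $Q$ vanishes in degrees $\leq 0$;
\item $Q_e/Q_{e-1}$ is zero or Cohen--Macaulay of dimension $e+1$, and its Hilbert function is a polynomial $P_e$ in large degrees.
\end{enumerate}
The \emph{type} of the envelope is $(P_0, \ldots, P_{d-1})$.
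\end{definition}

For example, a book with layered pages has an envelope with $F = \Book((y), \ldots, (y))$. The next result shows that $P$ and the type are enough to determine a degeneration.

\begin{proposition} \label{prop:normal_form}
Suppose that $R$ has an envelope of type $(P_e)$, and let $a$ be sufficiently large and divisible. Then $R^{(a)} \degen \NF$, where $\NF$ is the book with a first page $(y)$, with $r_j$ further pages $(y^j)$, and with $q_{ej}$ further pages $y^j \pp_e$, for $j \geq 1$ and $0 \leq e < d$. The numbers $r_j$ and $q_{ej}$ depend only on $a$, $P$ and the type. The module $\bigoplus_j S_e(-j)^{q_{ej}}$ has Hilbert polynomial $P_e(am)$, and $q_{e1} = P_e(a)$.
\end{proposition}

\begin{proof}
Let $X = \Proj R$, and let $Z_e \subseteq X$ be the support of $Q_e$, which has dimension at most $e$. Choose $a$ so that $R^{(a)} = R(X,L)$ with $L$ very ample, all the Hilbert functions above are polynomial from degree $a$ on, and the system $(\Ann Q_e)_a$ embeds $X \setminus Z_e$ for every $e$.

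For $c = 0, \ldots, d$ in turn, choose a general $z_c \in (\Ann Q_{c-1})_a$. By induction, $\dim(X_c \cap Z_e) \leq e - c$ for all $e \geq c-1$. Indeed, this says in particular that $X_c$ misses $Z_{c-1}$, so the system from which $z_c$ is chosen embeds $X_c$, and the next inequalities follow. Thus $z_0, \ldots, z_d$ is a general sequence.

All our modules are finite over $S$, and $\pp_e$ kills $Q_e$. By the Cohen--Macaulay conditions, $F$ is free over $S$ and $Q_e/Q_{e-1}$ is free over $S_e$. The same then holds for their direct summands $F^{(a)}$ and $(Q_e/Q_{e-1})^{(a)}$. The degrees of the generators of these summands are determined by their Hilbert functions, hence by $a$, $P$ and the type. As $Q_e$ is an $S_e$-module, the map $Q_e \to Q_e/Q_{e-1}$ splits. So $Q^{(a)} \cong \bigoplus S_e(-j)^{q_{ej}}$, with numbers $q_{ej}$ as in the statement.

The surjection $F^{(a)} \to Q^{(a)}$ is the sum of a minimal free cover and the zero map on a free module. Also $F_0 = k$. Therefore there is an isomorphism of graded $S$-modules
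\[
  \theta : J_1 \oplus \cdots \oplus J_N \to R^{(a)},
\]
where $J_1 = S$, and the other $J_i$ are ideals $(y^j)$ and $y^j \pp_e$ with multiplicities $r_j$ and $q_{ej}$ that depend only on the stated data. Since
\[
  (y^j) \supseteq y^j \pp_0 \supseteq \cdots \supseteq y^j \pp_{d-1} = (y^{j+1}),
\]
we may assume that $J_1 \supseteq \cdots \supseteq J_N$.

We now compute the book given by Proposition \ref{prop:tree}. Write $\theta_i$ for the restriction of $\theta$ to $J_i$, and choose $n \geq 1$ with $y^n \in J_N$. The functions $\theta_i(y^n)/y^n$ form a basis of the coordinate ring of $X \setminus V(y)$ over $k[z_0/y, \ldots, z_{d-1}/y]$. So their restrictions $\varphi_i$ to $X_d$ form a basis of $k^{T_d}$, and $\lt(\theta_i(y^n)) = y^n \varphi_i$.

For $z^u \in J_i$ we have $y^n \theta_i(z^u) = z^u \theta_i(y^n)$. Since $y$ is a nonzerodivisor in $k[T] \subseteq S^N$, it follows that $\lt(\theta_i(z^u)) = z^u \varphi_i$. These are the leading terms of a basis of $R^{(a)}$, and they are linearly independent, so they span the associated graded ring. Hence for $u$ of level $d$,
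\[
  V_u = \mathrm{Span} \{ \varphi_i : z^u \in J_i \}.
\]
The sets $\ini(\mathrm{Span}\{\varphi_1, \ldots, \varphi_i\})$ grow by one vertex $v_i$ at a time. As the $J_i$ are nested, the page at $v_i$ is $J_i \cap (y)$.
\end{proof}

A further degeneration changes the type in a controlled way. For $e, s \geq 1$, put
\[
  \delta_{e,s}(m) = \sum_{i=1}^{s} \binom{m-i+e-1}{e-1}.
\]
This is the Hilbert polynomial of $(S_e/(z_0^s))(-1)$. The polynomials $\delta_{e,1}, \ldots, \delta_{e,e}$ form a basis of the group of integer-valued polynomials of degree less than $e$.

\begin{lemma} \label{lem:move}
Let $\NF$ be as in Proposition \ref{prop:normal_form}, let $1 \leq e < d$, and let $s_1, \ldots, s_n$ be positive integers with $n \leq P_e(a)$. Then $\NF$ degenerates to an algebra with an envelope whose type is obtained from $(P_0(am), \ldots, P_{d-1}(am))$ by subtracting $\sum_i \delta_{e,s_i}$ from entry $e$ and adding it to entry $e-1$. If $P_e \neq 0$, the new entry $e$ is nonzero.
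\end{lemma}

\begin{proof}
Let $F$ be the book obtained from $\NF$ by enlarging each of the listed pages $y^j \pp_b$, for $0 \leq b < d$, to $(y^j)$. Put $Q = F/\NF$. Choose $n$ of the pages $y\pp_e$, and assign the integers $s_i$ to them. On a chosen page with integer $s$, give $S$ the $f$-adic filtration, where
\[
  f = y (y - \alpha_1 z_0) \cdots (y - \alpha_s z_0)
\]
with distinct $\alpha_i \in k^\times$. Then $\gr S = (S/(f))[\bar f]$ is reduced, and it is finite and free over $S_{d-1}[\bar f]$. On all the other pages, give $S$ the trivial filtration. This filters $S^N$, and hence $\NF$, $F$ and $Q$. We obtain an exact sequence
\[
  0 \to \gr \NF \to \gr F \to \gr Q \to 0,
\]
and we check that it is the required envelope.

The first page is trivially filtered, so $\gr \NF = S_{d-1} \oplus \bigoplus \gr I_i$, where the $I_i$ are the pages of $\NF$; likewise for $F$. The ring $\gr \NF$ contains a homogeneous element $\eta$ whose coordinates are powers of $\bar f$ on the chosen pages and powers of $y$ on the others. The reduced ring $\gr S^N$ is finite over $S_{d-1}[\eta]$. So $\gr \NF$ is an algebra and $\gr F$ is finite over it.

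Projection to the first page maps $\gr F$ onto $S$. The kernel is a direct sum of shifted copies of $S$ and of the modules $\gr (y)$ for the chosen pages. Since $f \in (y)$, each of the latter is the kernel of a surjection $\gr S \to S_{d-1}$, and so has depth $d+1$. Thus $\gr F$ is Cohen--Macaulay of dimension $d+1$.

The pages of $\NF$ annihilate $Q$, so $\gr \NF$ acts on $\gr Q$ through $S_{d-1}$. Consider a chosen summand $(y)/y\pp_e = S_e(-1)$ of $Q$. The image of $(f)$ in it is $z_0^s S_e(-1)$, and the image of $(f^2)$ is zero. So in $\gr Q$ this summand becomes
\[
  (S_e/(z_0^s))(-1) \oplus S_e(-1-s).
\]
The other summands are unchanged. All the summands are Cohen--Macaulay, and filtering their direct sum by dimension gives the stated type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}(ii)]
Let $d = \deg P$, and write $\nabla q(m) = q(m) - q(m-1)$. If $d \geq 2$, the computation \eqref{eq:genus} shows that after replacing every $L$ by the same power we may assume $(\nabla^{d-1} P)(0) < 1$.

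By Proposition \ref{prop:tree}, each $R(X,L)$ degenerates to a book with layered pages and Hilbert polynomial $P$. There are only finitely many such books. Indeed, $P$ determines the number $N$ of pages. Read each chain downwards from $(y)$. A step with quotient $S_e(-j)$ deletes $\mu S_e$ for a minimal monomial generator $\mu$ of the current ideal, so there are finitely many choices at each step. Once all the steps with indices greater than $e$ are known, $P$ determines the total number of steps with index $e$. Finiteness follows by descending induction on $e$.

Call these books $R^1, \ldots, R^r$. They have envelopes, of types $(P_e^i)$, for which
\[
  \sum_e P_e^i(m) = \binom{m+d-1}{d-1} + N \binom{m+d-1}{d} - P(m)
\]
is independent of $i$. If $d \geq 2$, applying $\nabla^{d-1}$ and evaluating at $0$ shows that $P_{d-1}^i \neq 0$.

We make the types equal in finitely many rounds. In each round we choose one $a$, replace every $R^i$ by the book of Proposition \ref{prop:normal_form}, and apply Lemma \ref{lem:move}, with integers $s$ that may depend on $i$. After a round, the Hilbert polynomial and the sum $\sum_e P_e^i$ are still independent of $i$, and nonzero entries of the types are still nonzero.

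First carry out a round for each of $e = d-1, \ldots, 1$, in this order, with $n = 1$. After these rounds every $P_e^i$ is nonzero, so it has degree $e$ and positive leading coefficient.

Next carry out a round for each of $e = 1, \ldots, d-1$, in this order, as follows. Write
\[
  P_{e-1}^i(am) = \sum_{s=1}^{e} n_s^i \, \delta_{e,s}(m).
\]
The $n_s^i$ are integers of size $O(a^{e-1})$. Let $n_s = \max_i n_s^i$. For the $i$th algebra, use the integer $s$ exactly $n_s - n_s^i$ times in Lemma \ref{lem:move}. This requires $O(a^{e-1})$ pages, while $P_e^i(a)$ grows like $a^e$, so it is allowed for large $a$. Afterwards, entry $e-1$ of the type is independent of $i$, and the lower entries have only been rescaled.

At the end, entries $0, \ldots, d-2$ are independent of $i$. So is the sum of all the entries, and hence so is entry $d-1$. One more application of Proposition \ref{prop:normal_form} takes all the algebras to the same book.

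By Lemma \ref{lem:rees}(ii), we have found an integer $a$ and an algebra $R'$ with $R(X,L)^{(a)} \degen R'$ for all the original pairs $(X,L)$. After replacing $a$ by a multiple, and $R'$ by the corresponding Veronese subring, $R'$ is generated in degree one and $\dim R'_1 = P(a)$ for the original polynomial $P$. By Lemma \ref{lem:rees}(iii), we may take $Y_P = \Proj R'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
The stack $\UU_{g,n}$ is locally of finite type. So we may assume that $K = k$, and it suffices to treat the closure of a $k$-point $(X, p_1, \ldots, p_n)$. For all large $N$, Corollary \ref{cor:curves} specializes $X$ to $C_{g,N}$ through families over $\AA^1$ that are trivial away from $0$. The markings extend to sections of these families by properness. So the closure contains $(C_{g,N}, q_1, \ldots, q_n)$ for some points $q_i$.

The normalization of $C_{g,N}$ consists of $N$ copies of $\PP^1$. Any automorphisms of these copies that fix the points over $o$ descend to $C_{g,N}$. On each copy, choose a coordinate that vanishes over $o$ and has its pole away from the markings. Scaling these coordinates towards zero sends every $q_i$ to $o$. Thus the closure contains $(C_{g,N}, o, \ldots, o)$.

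The second assertion follows at once. For the last, include the closure of the locus of smooth curves among the closed subsets.
\end{proof}

\begin{thebibliography}{EKS88}

\bibitem[AK10]{AK}
V.~Alexeev and A.~Knutson, \emph{Complete moduli spaces of branchvarieties}, J. Reine Angew. Math. \textbf{639} (2010), 39--71, arXiv:math/0602626.

\bibitem[Boz24]{bozlee}
S.~Bozlee, \emph{Connectedness of the moduli stack of all reduced algebraic curves}, arXiv:2407.07657.

\bibitem[Boz26]{close}
S.~Bozlee, \emph{Close connectedness of the moduli stack of reduced curves}, arXiv:2604.03930.

\bibitem[CFL23]{CFL}
R.~Chiriv\`i, X.~Fang, and P.~Littelmann, \emph{Seshadri stratifications and standard monomial theory}, Invent. Math. \textbf{234} (2023), 489--572.

\bibitem[EKS88]{EKS}
D.~Eisenbud, J.~Koh, and M.~Stillman, \emph{Determinantal equations for curves of high degree}, Amer. J. Math. \textbf{110} (1988), 513--539.

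\bibitem[Fer03]{ferrand}
D.~Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France \textbf{131} (2003), 553--585.

\bibitem[Gro63]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, seconde partie}, Publ. Math. IH\'ES \textbf{17} (1963), 5--91.

\bibitem[Har66]{hartshorne}
R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES \textbf{29} (1966), 5--48.

\bibitem[Ish80]{ishii}
S.~Ishii, \emph{Moduli of subrings of a local ring}, J. Algebra \textbf{67} (1980), 504--516.

\bibitem[Jou83]{jouanolou}
J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in Mathematics, vol.~42, Birkh\"auser, 1983.

\bibitem[Pol15]{polishchuk}
A.~Polishchuk, \emph{Moduli of curves with nonspecial divisors and relative moduli of $A_\infty$-structures}, arXiv:1511.03797.

\bibitem[Smy13]{smyth}
D.~I.~Smyth, \emph{Towards a classification of modular compactifications of $\mathcal{M}_{g,n}$}, Invent. Math. \textbf{192} (2013), 459--503.

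\end{thebibliography}

\end{document}
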